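\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ha}[1]{H^1_0(\Omega;#1)}
\newcommand{\dom}{\operatorname{dom}}

\title[Frozen fluxes and conductivity gradient flows]
{Frozen fluxes and gradient flows\\ for elliptic conductivity problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haskovec, Markowich and Zampini showed that the pumping energy of a conductivity
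$r+a$, with $r>0$ and $0\le a\in L^2$, has an $L^2$-subgradient exactly when the
pressure gradient lies in $L^4$. They constructed the associated gradient flow
and identified it pointwise under two integrability hypotheses.
We give a short proof of this theorem that uses no directional derivatives of
the energy and no stability theory for the pressure. Freezing the flux bounds
the energy from above by a local integral, so every subgradient is determined
by a minimization in one real variable. The two integrability hypotheses turn
out to be unnecessary. The method also covers degenerate conductivities under
an inverse-moment constraint, with linear or concave mobility.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and objective}

A transport medium can lower its pumping power by raising its conductivity,
at the price of a higher maintenance cost. Let $\Omega\subset\R^d$ be a bounded
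Lipschitz domain and $f\in L^2(\Omega)$ a source. A conductivity $w>0$ produces
a pressure $u=u[w]$ through
\begin{equation}\label{eq:state}
   -\operatorname{div}(w\nabla u)=f\quad\text{in }\Omega,
   \qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For $w=r+a$, with background value $r>0$ and convex metabolic cost $g$, the
total energy is
\[
   \E_r(a)=\int_\Omega (r+a)|\nabla u[r+a]|^2\d x+\int_\Omega g(a)\d x .
\]
Its formal $L^2$-gradient flow is $\partial_ta=|\nabla u|^2-g'(a)$, subject to
$a\ge0$. For $a\in L^2$, however, the energy space of \eqref{eq:state} changes
with $a$, and $|\nabla u|^2$ need not belong to $L^2$. The flow was made rigorous
in this setting in \cite{HMZ}. Our objective is a simpler proof of that result.

\subsection{The variational viewpoint}

Following \cite{HMZ}, for $0\le v\in L^2(\Omega)$ put
\[
   \J_v(\varphi):=2\int_\Omega f\varphi\d x-\int_\Omega v|\nabla\varphi|^2\d x,
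   \qquad
   \G(v):=\sup_{\varphi\in C_0^\infty(\Omega)}\J_v(\varphi).
\]
Fix $w$ and $u=u[w]$. If the flux $w\nabla u$ is kept while the conductivity
changes to $v$, completing a square gives
\begin{equation}\label{eq:idea}
   \G(v)\le\int_\Omega\frac{|w\nabla u|^2}{v}\d x,
   \qquad\text{with equality for }v=w.
\end{equation}
A subgradient of $\G$ at $w$ is therefore also a subgradient of the right-hand
side. That functional is local in $v$, so its subgradients can be read off
point by point.

\subsection{Relation to earlier work}

The model goes back to Hu and Cai \cite{HuCai}. Convexity and gradient flows for
its tensor and scalar versions are discussed in \cite{HMP,HMZ25}. Facca and
Piazzon \cite{FP} obtained a projected $L^2$-flow for a related energy with a
$W^{1,p}$ penalty, $p>d$, which keeps the conductivity bounded.

The only earlier proof of the $L^4$ dichotomy known to us is
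\cite[Lemma~2.4]{HMZ}. It solves \eqref{eq:state} for perturbed coefficients,
cross-tests the equations, proves weak convergence of the perturbed pressures,
and passes to the limit in difference quotients. The resulting directional
derivative is then localized. The degenerate case in \cite{HMZ} also requires a
density lemma for dominated coefficients, estimates for nonlinear difference
quotients, and an approximation lemma based on deformations of the domain.

Inequality \eqref{eq:idea} is classical: it is the easy half of Thomson's
principle. Minimizing pointwise in the coefficient at fixed flux is a familiar
step in optimal design \cite{Allaire}. The inequality is used in the proof of
\cite[Proposition~2.1]{FP}, and in \cite[Proposition~6.4]{HMZ} to certify
minimizers of a different, sign-reversed energy. Our contribution is to use it
in place of the differentiation of $\G$. The passage from integral to pointwise
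minimization is an elementary case of the interchange principle
\cite[Theorem~14.60]{RW}. Lemma~\ref{lem:translate} adapts the standard
approximation by truncation, translation and mollification; compare
\cite{Gossez,BGS}.

\subsection{Main results and methods}

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=0.4em]
\item
Theorem~\ref{thm:main} is the main theorem of \cite{HMZ}: item (i) of its
Section~1.4, comprising Lemmas~2.1--2.4, Theorem~2.1 and Corollary~2.1.
We obtain the pointwise evolution law for every initial datum and without the
hypotheses $\nabla u\in L^4$ and $g'(a)\in L^2$ imposed there.
Section~\ref{sec:strong} contains the whole proof.
\item
Theorem~\ref{thm:weak} is the degenerate counterpart. It contains the
weak-cutoff results \cite[Theorem~3.1, Lemma~3.7, Corollaries~3.1 and~3.2]{HMZ}
and the concave-mobility results \cite[Proposition~5.3, Corollary~5.1]{HMZ}.
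The pointwise law again needs no integrability hypothesis, and no sum rule for
subdifferentials is assumed.
\end{enumerate}

No result of \cite{HMZ} is used. Three steps are the same as there: the Riesz
construction of the pressure, approximation in $W^{1,4}_0$, and the appeal to
the Br\'ezis--K\=omura theorem for the abstract flow. The simplification lies in
the analysis of the subdifferential, which connects that flow to
\eqref{eq:state}. We do not revisit the results of \cite{HMZ} on Mosco
convergence, relaxation, or reciprocal-concave mobility.

\subsection{Organization and notation}

Section~\ref{sec:strong} treats the strong cutoff and Section~\ref{sec:weak} the
weak cutoff. Integrals are over $\Omega$, $\langle\cdot,\cdot\rangle$ is the
$L^2$ product, and $L^2_+$ is the nonnegative cone of $L^2=L^2(\Omega)$.
Its normal cone at $a$ is
\[
   N_+(a)=\{\eta\in L^2:\ \eta\le0\text{ a.e.},\ \eta=0\text{ a.e. on }\{a>0\}\}.
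\]
Throughout, $g:[0,\infty)\to[0,\infty)$ is convex and continuous at zero, hence
continuous. We extend it by $+\infty$ to negative arguments and set
$\Gamma(a):=\int g(a)\d x$. If $g\in C^1([0,\infty))$, then
$\partial g(t)=\{g'(t)\}$ for $t>0$ and $\partial g(0)=(-\infty,g'(0)]$.
The element of least norm of $\partial E(a)$ is denoted by $\partial^\circ E(a)$.

\section{Positive background conductivity---strong cutoff}\label{sec:strong}

Fix $r>0$. Set $\F_r(a):=\G(r+a)$ for $a\in L^2_+$, $\F_r:=+\infty$ elsewhere in
$L^2$, and $\E_r:=\F_r+\Gamma$. The first lemma shows that this agrees with the
energy in the introduction.

\subsection{The pressure and two energy bounds}

Let $\Ha{w}$ be the completion of $C_0^\infty(\Omega)$ for the norm
$\|\varphi\|_w^2:=\int w|\nabla\varphi|^2\d x$.

\begin{lemma}\label{lem:bounds}
Let $v,w\in L^2$ with $v,w\ge r$. There is a unique $u=u[w]\in\Ha{w}$ such that
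\begin{equation}\label{eq:weakform}
   \int w\nabla u\cdot\nabla\varphi\d x=\int f\varphi\d x
   \qquad\text{for all }\varphi\in\Ha{w},
\end{equation}
and $\|u\|_w\le C_\Omega r^{-1/2}\|f\|_{L^2}$. With $s:=|\nabla u|^2$,
\begin{align}
   \G(v)&\le\int \frac{w^2s}{v}\d x,\label{eq:upper}\\
   \G(v)&\ge\int(2w-v)s\d x\qquad\text{if }u\in\Ha{v}.\label{eq:lower}
\end{align}
In particular, $\G(w)=\int ws\d x<\infty$.
\end{lemma}

\begin{proof}
By the Poincar\'e inequality,
\begin{equation}\label{eq:poincare}
   \|\varphi\|_{L^2}\le C_\Omega\|\nabla\varphi\|_{L^2}
   \le C_\Omega r^{-1/2}\|\varphi\|_w .
\end{equation}
So a Cauchy sequence for $\|\cdot\|_w$ converges in $H^1_0(\Omega)$, and its
gradients converge in $L^2(w\d x)$ to the gradient of the limit. Thus $\Ha{w}$
is a subspace of $H^1_0(\Omega)$, with norm given by the same integral.
The Riesz theorem gives $u$ and its bound.

For $\varphi\in C_0^\infty(\Omega)$, \eqref{eq:weakform} yields
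\[
   \J_v(\varphi)=\int\bigl(2w\nabla u\cdot\nabla\varphi-v|\nabla\varphi|^2\bigr)\d x
   \le\int\frac{w^2s}{v}\d x,
\]
which proves \eqref{eq:upper}. If $u\in\Ha{v}$, density gives
$\G(v)\ge\J_v(u)$. This is \eqref{eq:lower}, because $\int fu\d x=\int ws\d x$.
\end{proof}

\subsection{The subdifferential}

\begin{lemma}\label{lem:sub}
Let $a\in L^2_+$, $s:=|\nabla u[r+a]|^2$ and $\xi\in L^2$.
If $\xi\in\partial\E_r(a)$, then
\begin{equation}\label{eq:pointwise}
   \xi+s\in\partial g(a)\qquad\text{a.e. in }\Omega.
\end{equation}
The converse holds if $s\in L^2$.
\end{lemma}

\begin{proof}
Let $\xi\in\partial\E_r(a)$, put $w:=r+a$, and define
\[
   \psi_x(t):=\frac{w(x)^2s(x)}{r+t}+g(t)-\xi(x)t,\qquad t\ge0.
\]
Write $\psi(b)$ for the function $x\mapsto\psi_x(b(x))$. For $b\in L^2_+$,
\eqref{eq:upper} and the subgradient inequality give
\begin{equation}\label{eq:touch}
   \int\psi(b)\d x\ \ge\ \E_r(b)-\langle\xi,b\rangle
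   \ \ge\ \E_r(a)-\langle\xi,a\rangle\ =\ \int\psi(a)\d x,
\end{equation}
and the last integral is finite. Given a rational $t\ge0$, take $b=t$ on the set
$\{\psi(t)<\psi(a)\}$ and $b=a$ elsewhere. Then \eqref{eq:touch} forces this set
to be null. Hence, for a.e.\ $x$, the number $a(x)$ minimizes the continuous
function $\psi_x$ on $[0,\infty)$. The first term of $\psi_x$ has derivative
$-s(x)$ at $a(x)$, so the scalar optimality condition is \eqref{eq:pointwise}.

Conversely, assume \eqref{eq:pointwise} and $s\in L^2$. Then $u=u[w]$ belongs to
$W^{1,4}(\Omega)$ and has zero trace. On a Lipschitz domain this means
$u\in W^{1,4}_0(\Omega)$ \cite[Chapter~18]{Leoni}. Since
$\|\varphi\|_v^2\le\|v\|_{L^2}\|\nabla\varphi\|_{L^4}^2$, we have $u\in\Ha{r+b}$
for every $b\in L^2_+$. Now \eqref{eq:lower} and \eqref{eq:pointwise} give,
respectively,
\[
   \F_r(b)\ge\F_r(a)-\langle s,b-a\rangle,\qquad
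   \Gamma(b)\ge\Gamma(a)+\langle\xi+s,b-a\rangle .
\]
The choice $b=0$ shows that $\Gamma(a)<\infty$. Adding the two inequalities
gives $\xi\in\partial\E_r(a)$.
\end{proof}

\subsection{The gradient flow}

We recall the Br\'ezis--K\=omura theorem \cite[Chapter~III]{Brezis}.
Let $E$ be proper, convex and lower semicontinuous on a Hilbert space $X$, and
let $a^0\in\overline{\dom E}$. There is a unique $a\in C([0,\infty);X)$, locally
absolutely continuous on $(0,\infty)$, with $a(0)=a^0$ and
$-\partial_ta\in\partial E(a)$ for a.e.\ $t$. It is the semigroup solution for
the maximal monotone operator $\partial E$, it stays in $\overline{\dom E}$, and
$\partial_ta=-\partial^\circ E(a)$ for a.e.\ $t$. If $E(a^0)<\infty$, then
$a\in H^1(0,T;X)$ for every $T>0$ and
\begin{equation}\label{eq:energy}
   E(a(t))+\int_0^t\|\partial_ta(\tau)\|_X^2\d\tau=E(a^0)\qquad(t\ge0).
\end{equation}
We call $a$ the \emph{gradient flow} of $E$ starting at $a^0$.

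\begin{theorem}[Strong cutoff]\label{thm:main}
Let $r>0$ and $f\in L^2(\Omega)$, and write $u=u[r+a]$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=0.3em]
\item
$\F_r$ and $\E_r$ are proper, convex and lower semicontinuous on $L^2$.
\item
For every $a\in L^2_+$,
\[
   \partial\F_r(a)=
   \begin{cases}
      -|\nabla u|^2+N_+(a),&\nabla u\in L^4,\\
      \emptyset,&\nabla u\notin L^4.
   \end{cases}
\]
If $g\in C^1([0,\infty))$, $\nabla u\in L^4$ and $g'(a)\in L^2$, then
$\partial\E_r(a)=g'(a)-|\nabla u|^2+N_+(a)$.
\item
Every $a^0\in L^2_+$ generates a unique gradient flow
$a\in C([0,\infty);L^2_+)$ of $\E_r$, and $\partial_ta=-\partial^\circ\E_r(a)$
for a.e.\ $t$. If $\E_r(a^0)<\infty$, then $a\in H^1(0,T;L^2)$ for every $T>0$
and \eqref{eq:energy} holds with $E=\E_r$.
\item
If $g\in C^1([0,\infty))$, then every such flow satisfies, for a.e.\ $t>0$,
\begin{equation}\label{eq:law}
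   \partial_ta=
   \begin{cases}
      |\nabla u|^2-g'(a)&\text{a.e. on }\{a>0\},\\
      \bigl(|\nabla u|^2-g'(0)\bigr)_+&\text{a.e. on }\{a=0\}.
   \end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) On the closed convex set $L^2_+$, the functional $\F_r$ is a finite supremum
value of continuous affine functionals, so it is convex and lower
semicontinuous. The functional $\Gamma$ is convex, lower semicontinuous by
Fatou's lemma, and finite on bounded nonnegative functions.

(b) For $g=0$, \eqref{eq:pointwise} says that $\xi+s\le0$, with equality on
$\{a>0\}$. This forces $0\le s\le-\xi$, hence $s\in L^2$, and it then means
$\xi+s\in N_+(a)$. So Lemma~\ref{lem:sub} gives the dichotomy. Under the
hypotheses of the second formula, \eqref{eq:pointwise} means
$\xi+s-g'(a)\in N_+(a)$.

(c) Bounded nonnegative functions are dense in $L^2_+$, so
$\overline{\dom\E_r}=L^2_+$. Apply the Br\'ezis--K\=omura theorem.

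(d) At a.e.\ $t$, the curve $a$ is differentiable in $L^2$, and
Lemma~\ref{lem:sub} gives $|\nabla u|^2-\partial_ta\in\partial g(a)$.
On $\{a(t)>0\}$ this is \eqref{eq:law}. On $\{a(t)=0\}$, forward difference
quotients are nonnegative and backward ones are nonpositive, so
$\partial_ta=0$ a.e. The inclusion then gives $|\nabla u|^2\le g'(0)$ there,
and both sides of \eqref{eq:law} vanish.
\end{proof}

\section{Linear and concave mobility---weak cutoff}\label{sec:weak}

This section is not needed for Theorem~\ref{thm:main}. It shows that the same
two bounds settle the degenerate problem.

\subsection{The admissible set and the energy space}

Let $d\ge2$, and let $\mu\in C([0,\infty))\cap C^1((0,\infty))$ be concave and
strictly increasing, with $\mu(0)=0$. The function $m:=\mu^{-d/2}$, with
$m(0)=+\infty$, is convex and strictly decreasing. For $K>0$ set
\[
   \Phi(b):=\int m(b)\d x,\qquad \B:=\{b\in L^2_+:\Phi(b)\le K\}.
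\]
We assume $\B\neq\emptyset$, which is automatic for the linear mobility
$\mu(t)=t$. Let $\HH(b):=\G(\mu(b))$ on $\B$, $\HH:=+\infty$ elsewhere, and
$\E:=\HH+\Gamma$.

If $b\in\B$, then $b>0$ a.e., and $w:=\mu(b)\in L^2$ because $\mu$ grows at most
linearly. With $p=2d/(d+2)$, the Sobolev and H\"older inequalities give
\[
   \|\varphi\|_{L^2}\le C\|\nabla\varphi\|_{L^p}\le CK^{1/d}\|\varphi\|_w
   \qquad(\varphi\in C_0^\infty(\Omega)).
\]
This estimate, taken from \cite{HMZ}, replaces \eqref{eq:poincare}.
Hence Lemma~\ref{lem:bounds} holds for $v,w\in\mu(\B)$ with the same proof, now
with $\Ha{w}\subset W^{1,p}_0(\Omega)\cap L^2$ and
$\|u\|_w\le CK^{1/d}\|f\|_{L^2}$. To apply \eqref{eq:lower} we use the following
substitute for approximation in $W^{1,4}_0$.

\begin{lemma}\label{lem:translate}
Let $v\in\mu(\B)$, or let $r\le v\in L^2$. Suppose that $u\in W^{1,1}(\R^d)$
vanishes outside $\Omega$ and that
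\[
   M:=\sup_{y\in\R^d}\int_\Omega v(x)|\nabla u(x-y)|^2\d x<\infty.
\]
Then $u\in\Ha{v}$.
\end{lemma}

\begin{proof}
By weak compactness, the Hilbert space $\Ha{v}\hookrightarrow L^2$ contains the
$L^1$-limit of any sequence that is bounded in $\Ha{v}$. The truncations of $u$
satisfy the hypothesis, and their weighted energies are at most $M$. We may
therefore assume that $u$ is bounded.

Since $\Omega$ is Lipschitz, there is a finite smooth partition of unity on
$\overline\Omega$ such that each member $\chi\in C_0^\infty(\R^d)$ has a vector
$e$ with $(\overline\Omega\cap\operatorname{supp}\chi)+\varepsilon e\subset\Omega$
for all small $\varepsilon>0$. Choose nonnegative mollifiers $\rho_\varepsilon$
supported so close to $\varepsilon e$ that
$\varphi_\varepsilon:=\rho_\varepsilon*(\chi u)$ lies in $C_0^\infty(\Omega)$ and
tends to $\chi u$ in $L^1$. Jensen's inequality and Fubini's theorem give
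\[
   \|\varphi_\varepsilon\|_v^2
   \le\sup_y\int_\Omega v(x)|\nabla(\chi u)(x-y)|^2\d x
   \le2\|\chi\|_\infty^2M+2\|\nabla\chi\|_\infty^2\|u\|_\infty^2\|v\|_{L^1}.
\]
Thus $\chi u\in\Ha{v}$. Sum over $\chi$.
\end{proof}

\subsection{The subdifferential}

For $b\in\B$, write
\[
   w:=\mu(b),\qquad s:=|\nabla u[w]|^2,\qquad q:=\mu'(b)s\ge0,\qquad z:=-m'(b)>0.
\]
We use the multiplier rule for one convex constraint \cite[Section~8.3]{Luenberger}.
Let $L$ and $\Phi$ be real convex functions on a convex set $\mathcal C$, with
$\Phi<K$ somewhere in $\mathcal C$. If $b$ minimizes $L$ on
$\mathcal C\cap\{\Phi\le K\}$, then $b$ minimizes $L+\Lambda\Phi$ on $\mathcal C$
for some $\Lambda\ge0$ with $\Lambda(\Phi(b)-K)=0$.

\begin{lemma}\label{lem:subweak}
Let $b\in\B$ and $\xi\in L^2$. Then $\xi\in\partial\E(b)$ if and only if there is
a constant $\Lambda\ge0$ such that
\begin{equation}\label{eq:kkt}
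   \xi+q+\Lambda z\in\partial g(b)\quad\text{a.e. in }\Omega,
   \qquad \Lambda(\Phi(b)-K)=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Necessity.}
Set $\psi(t):=w^2s/\mu(t)+g(t)-\xi t$ for $t>0$; this is convex in $t$.
Let $L(c):=\int\psi(c)\d x$, and let $\mathcal C$ consist of those $c\in L^2_+$
for which $\Phi(c)$ and $L(c)$ are finite. As in \eqref{eq:touch}, $b$ minimizes
$L$ on $\mathcal C\cap\B$. For a large constant $k$, the function $\max\{b,k\}$
belongs to $\mathcal C$ and satisfies $\Phi<K$. Let $\Lambda$ be given by the
multiplier rule.

For rational $t>0$, replace $b$ by $t$ on the set where
$\psi(t)+\Lambda m(t)<\psi(b)+\Lambda m(b)$. The new function belongs to
$\mathcal C$, so this set is null. Hence $b(x)$ minimizes $\psi_x+\Lambda m$ on
$(0,\infty)$ for a.e.\ $x$. The scalar optimality condition is \eqref{eq:kkt}.

\emph{Sufficiency.}
By \eqref{eq:kkt}, concavity of $\mu$ and convexity of $m$, we have a.e.\ in
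$\Omega$, for all $t>0$,
\begin{equation}\label{eq:scalar}
   g(t)+\Lambda m(t)-\mu(t)s-\xi t\ \ge\ g(b)+\Lambda m(b)-ws-\xi b.
\end{equation}
Taking $t=1$ shows that $\Gamma(b)<\infty$. With $h:=ws+|\xi|b\in L^1$,
\eqref{eq:scalar} also gives
\[
   \mu(t)s\le g(t)+\Lambda m(t)+|\xi|t+h.
\]
This remains true on $\R^d$ when $s$, $\xi$ and $h$ are extended by zero.
Given $c\in\dom\E$, apply it at the point $x-y$ with $t=c(x)$ and integrate:
\[
   \int_\Omega\mu(c(x))\,s(x-y)\d x
   \le\Gamma(c)+\Lambda K+\|\xi\|_{L^2}\|c\|_{L^2}+\|h\|_{L^1}.
\]
By Lemma~\ref{lem:translate}, $u[w]\in\Ha{\mu(c)}$. Now \eqref{eq:lower}, followed
by \eqref{eq:scalar} with $t=c(x)$, yields
\[
   \E(c)\ge\int\bigl(2ws-\mu(c)s+g(c)\bigr)\d x
   \ge\E(b)+\langle\xi,c-b\rangle+\Lambda\bigl(\Phi(b)-\Phi(c)\bigr).
\]
The last term equals $\Lambda(K-\Phi(c))\ge0$.
\end{proof}

\begin{remark}
The sufficiency argument also works with $\mu(t)=r+t$, $t\ge0$, and $\Lambda=0$.
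So \eqref{eq:pointwise} characterizes $\partial\E_r(a)$ even when $s\notin L^2$.
\end{remark}

\subsection{The gradient flow}

\begin{theorem}[Weak cutoff]\label{thm:weak}
Under the assumptions of this section, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=0.3em]
\item
$\E$ is proper, convex and lower semicontinuous on $L^2$, and
$\overline{\dom\E}=\B$. Theorem~\ref{thm:main}\textup{(c)} holds with $\E$ and
$\B$ in place of $\E_r$ and $L^2_+$.
\item
For $b\in\B$, let $N_\B(b)$ be the normal cone to $\B$. Then
$\partial\HH(b)=-q+N_\B(b)$ if $q\in L^2$, and $\partial\HH(b)=\emptyset$
otherwise.
\item
If $g\in C^1([0,\infty))$, every gradient flow of $\E$ satisfies, for a.e.\ $t>0$,
\[
   \partial_tb=q-g'(b)+\Lambda(t)z,\qquad
   \Lambda(t)\ge0,\qquad\Lambda(t)(\Phi(b)-K)=0.
\]
If $g=0$, then $\Lambda(t)=0$. If $\Phi(b)=K$ and both $z$ and $g'(b)-q$ lie in
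$L^2$, then $\Lambda(t)=\langle g'(b)-q,z\rangle_+/\|z\|_{L^2}^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The set $\B$ is convex, and it is closed by Fatou's lemma. Each map
$b\mapsto\J_{\mu(b)}(\varphi)$ is convex and continuous on $L^2_+$, since $\mu$ is
concave, continuous and of at most linear growth. Thus $\HH$ and $\E$ are convex
and lower semicontinuous. For $b\in\B$ and $\varepsilon>0$ we have
$\Phi(b+\varepsilon)<K$. By dominated convergence,
$\min\{b+\varepsilon,n\}\in\B$ for large $n$. These bounded functions have finite
energy and approximate $b$. Apply the Br\'ezis--K\=omura theorem.

(b) Use Lemma~\ref{lem:subweak} with $g=0$. A subgradient has the form
$\xi=-q-\Lambda z$, so both nonnegative functions $q$ and $\Lambda z$ lie in $L^2$.
Convexity of $m$ gives
$\langle-\Lambda z,c-b\rangle\le\Lambda(\Phi(c)-\Phi(b))\le0$ for $c\in\B$, that is,
$-\Lambda z\in N_\B(b)$. Conversely, if $q\in L^2$, the lemma with $\Lambda=0$
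gives $-q\in\partial\HH(b)$. Adding an element of $N_\B(b)$ preserves the
subgradient inequality.

(c) Since $b>0$ a.e., the equation is \eqref{eq:kkt} for $\xi=-\partial_tb$.
The velocity is the subgradient of least norm, up to sign. Thus $\Lambda(t)$
minimizes $\|q-g'(b)+\Lambda z\|_{L^2}$ among the values of $\Lambda\ge0$ with
$\Lambda(\Phi(b)-K)=0$. For $g=0$ the minimizer is $0$, because $q\ge0$ and $z>0$.
In the last case, minimizing a quadratic over $[0,\infty)$ gives the formula.
\end{proof}

For $g=0$ the flow is therefore $\partial_tb=\mu'(b)|\nabla u|^2\ge0$.
In particular, $\Phi(b(t))$ is nonincreasing, and the dissipation rate in
\eqref{eq:energy} is $\int\mu'(b)^2|\nabla u|^4\d x$.

\end{document}
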